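# Normalized multi-peak states of fractional Schrödinger equations: uniqueness in every dimension $N\ge2$, clusters, and exact counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Luo, Wang and Yang proved local uniqueness of normalized solutions of the fractional Schrödinger equation whose peaks converge to distinct points of a critical hypersurface of the potential, assuming $N\ge 4+2s$. We prove existence, local uniqueness, non-degeneracy and a Morse index formula for every $N\ge2$ and for critical manifolds of any codimension. For $N\ge3$ the peaks may also collapse to a common point. On potential wells we classify the peak solutions, and on closed curves we count them exactly. For $N=2$ the interaction between the peaks changes the law that locates them.

## 1. Introduction and results

### 1.1 Setting

Let $N\ge2$, $0<s<1$ and $1<p<\frac{N+2s}{N-2s}$. For $a>0$ we study solutions $(\mu,u)$, with $u\ge0$, of
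$$(-\Delta)^su+Vu=au^p+\mu u\quad\text{in }\mathbb R^N,\qquad \int u^2=1. \tag{1}$$
With $\lambda=-\mu$ and $w=a^{1/(p-1)}u$, this is the equation
$$(-\Delta)^sw+(\lambda+V)w=w^p \tag{2}$$
with the constraint $\int w^2=a^{2/(p-1)}$. Our standing hypothesis is the following.

**(H)** $V\in L^\infty_{\rm loc}(\mathbb R^N)$ is bounded below. It is $C^4$ on an open set $\Omega$ containing an embedded $C^2$ submanifold $\Gamma$ without boundary, whose components may have different dimensions. For all $x\in\Gamma$,
$$\nabla V(x)=0,\qquad \ker D^2V(x)=T_x\Gamma .$$

Adding a constant to $V$ only shifts $\lambda$, so we assume $V\ge0$. Put
$$m=N+2s,\qquad \theta=\frac{p+1}{p-1}-\frac N{2s}>0,\qquad \varepsilon=\lambda^{-1/(2s)},\qquad h=\Delta V|_\Gamma .$$
The mass-critical exponent $p=1+4s/N$ corresponds to $\theta=1$. The bilinear form of $(-\Delta)^s$ is
$$[u,v]=\frac{c_{N,s}}2\iint\frac{(u(y)-u(z))(v(y)-v(z))}{|y-z|^m}\,dy\,dz .$$
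Solutions of (2) are the critical points of
$$S_\lambda(w)=\tfrac12[w,w]+\tfrac12\int(\lambda+V)w^2-\tfrac1{p+1}\int w_+^{p+1}$$
on $\{w\in H^s:\int Vw^2<\infty\}$. They are non-negative, as one sees by testing with the negative part. Non-degeneracy and Morse index refer to $S_\lambda''(w)$.

Let $U$ be the ground state of $(-\Delta)^sU+U=U^p$. We use these facts from [8]:

* $U$ is smooth, positive and radial, with $U\asymp(1+|y|)^{-m}$ and $|\nabla U|\le C(1+|y|)^{-m}$.
* $L_0=(-\Delta)^s+1-pU^{p-1}$ has Morse index one, and its kernel is spanned by $\partial_1U,\dots,\partial_NU$.

In particular $U^{p-1}$ is bounded and Lipschitz, so iterating the equation $L_0\partial_lU=0$ gives $U\in H^2$. Set
$$a_*=\int U^2,\qquad B=\frac1N\int|y|^2U^2,\qquad \kappa=\frac{4c_{N,s}}B\Big(\int U\Big)^2 .$$
The constant $B$ is finite because $N+4s>2$.

A sequence of solutions $(\lambda,w)$ of (2) is a **$k$-peak sequence with centres $x_1,\dots,x_k$** if $\lambda\to\infty$ and
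$$\frac{|x_i-x_j|}\varepsilon\to\infty\quad(i\ne j),\qquad \Big\|\lambda^{-\frac1{p-1}}w(\varepsilon\,\cdot)-\sum_iU\Big(\cdot-\frac{x_i}\varepsilon\Big)\Big\|_{H^s}\to0. \tag{3}$$
We suppress sequence indices and use the same term for the corresponding solutions of (1). This is the notion used in [1].

### 1.2 Previous results

For $s=1$, Luo, Peng, Wei and Yan [2] showed that $h$ selects the concentration points on a critical hypersurface, and they proved local uniqueness. See also [7] for normalized concentrating solutions.

For $s<1$, the best result on (1) that I know is due to Guo, Luo, Wang and Yang [1, Theorem 1.6]. It gives local uniqueness of $k$-peak solutions concentrating at $b_1,\dots,b_k\in\Gamma$ under these assumptions:

* $N\ge4+2s$ (the authors remark, without proof, that this can be relaxed);
* $\Gamma$ is a union of hypersurfaces and the $b_i$ are distinct;
* at each $b_i$, both the Hessian of $h$ and the tangential block of the ambient Hessian of $\Delta V$ are non-singular;
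* $\sum h(b_i)\ne0$ if $\theta=1$.

That paper also gives an existence result for clusters at an isolated maximum of $h$, without their shape or uniqueness.

For the unconstrained semiclassical fractional equation, peak solutions and clusters are constructed in [4, 5, 6], and [5] excludes clusters at non-degenerate minima. Deng, Feng, Guo and Xie [3] recently obtained uniqueness and the Morse index for peaks at distinct non-degenerate critical points of $V$. I know of no uniqueness theorem for clusters in these problems.

### 1.3 New results

For $b\in\Gamma^k$ define
$$\mathcal W(b)=\begin{cases}\sum_ih(b_i),&N\ge3,\\[1mm] \sum_ih(b_i)-\kappa\sum_{i<j}|b_i-b_j|^{-2-2s},&N=2.\end{cases}$$

A **separated pattern** is a critical point $b$ of $\mathcal W$ with distinct entries. A $k$-peak sequence has this pattern if $x_i\to b_i$ for all $i$.

For $N\ge3$, a **clustered pattern** is a pair $(b,\zeta^*)$ with the following properties. Each $b_i$ is a critical point of $h$, at least two of the $b_i$ coincide, and $\zeta^*\in\prod_iT_{b_i}\Gamma$ is a critical point of
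$$\mathcal G_b(\zeta)=\frac12\sum_iD^2h(b_i)[\zeta_i,\zeta_i]-\kappa\sum_{i<j,\ b_i=b_j}|\zeta_i-\zeta_j|^{-m}.$$
A $k$-peak sequence has this pattern if
$$x_i=b_i+\ell\zeta_i^*+o(\ell),\qquad \ell=\varepsilon^{\frac{N-2}{N+2s+2}} .$$

The non-degeneracy and the index of a pattern are those of the Hessian of $\mathcal W$ or $\mathcal G_b$, respectively. Let $a_0$ equal $+\infty$, $(ka_*)^{(p-1)/2}$ or $0$ according as $\theta>1$, $\theta=1$ or $\theta<1$.

**Theorem 1.** *Let $\mathcal P$ be a non-degenerate pattern, separated or clustered. There is a family $(w_\lambda)_{\lambda>\lambda_0}$ of solutions of (2) which has pattern $\mathcal P$ as $\lambda\to\infty$ and has the following properties.*

*(a) Every $k$-peak sequence $(\lambda,w)$ with pattern $\mathcal P$ eventually satisfies $w=w_\lambda$.*

*(b) $w_\lambda$ is non-degenerate, with Morse index $k+\sum_i\operatorname{ind}D^2V(b_i)+\operatorname{ind}\mathcal P$.*

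*(c) The mass $M(\lambda)=\int w_\lambda^2$ is $C^1$. If $\theta\ne1$, then*
$$M=(ka_*+o(1))\lambda^{\theta-1},\qquad M'=((\theta-1)ka_*+o(1))\lambda^{\theta-2}.$$
*If $\theta=1$, then*
$$M=ka_*-\Big(\frac B{2s}\mathcal W(b)+o(1)\Big)\lambda^{-1-\frac1s},\qquad M'=\Big(\frac{B(1+s)}{2s^2}\mathcal W(b)+o(1)\Big)\lambda^{-2-\frac1s}.$$

*(d) Assume $\theta\ne1$ or $\mathcal W(b)\ne0$. For $a$ in a one-sided punctured neighbourhood $\mathcal A$ of $a_0$, problem (1) has a solution $(\mu_a,u_a)$, and this family has pattern $\mathcal P$ as $a\to a_0$. If $\theta=1$, the side is given by $(a_0-a)\mathcal W(b)>0$. Every $k$-peak sequence of solutions of (1) with pattern $\mathcal P$ eventually satisfies $a\in\mathcal A$ and $(\mu,u)=(\mu_a,u_a)$.*

Part (d) extends [1, Theorem 1.6] to all $N\ge2$, to all codimensions and to clusters. It also drops the condition on the ambient Hessian. The next theorem is the converse.

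**Theorem 2.** *Consider a $k$-peak sequence with $x_i\to b_i\in\Gamma$.*

*(a) If the $b_i$ are distinct, then $b$ is a separated pattern.*

*(b) Suppose that some $b_i$ coincide, and that $D^2V\ge0$ at each repeated point. Then $N\ge3$, all $b_i$ are critical points of $h$, and $|x_i-x_j|\ge c\ell$ for $i\ne j$ and some $c>0$. If these critical points are non-degenerate, a subsequence has a clustered pattern.*

To count solutions, let $\mathcal S_{k,\eta}(a)$ be the set of solutions of (1) with $\lambda>1/\eta$ that admit centres such that $\operatorname{dist}(x_i,\Gamma)<\eta$, $|x_i-x_j|>\varepsilon/\eta$ for $i\ne j$, and the norm in (3) is less than $\eta$.

**Theorem 3.** *Let $N\ge3$. Suppose that $\Gamma$ is compact, $D^2V\ge0$ on $\Gamma$, and $h$ is a Morse function. Fix $k$ and then a sufficiently small $\eta>0$. The following hold for $a$ sufficiently close to $a_0$, with $a<a_0$ if $\theta=1$.*

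*(a) If $\Gamma$ is a union of closed curves and $h$ has $r$ local maxima, then*
$$\#\mathcal S_{k,\eta}(a)=\text{the coefficient of }X^k\text{ in }\Big(\frac{1+X}{1-X}\Big)^r .$$
*The Morse index of each solution is $k$ plus the number of its peaks that converge to maxima of $h$.*

*(b) Let $\Gamma$ have any dimension. If $h$ has $r$ critical points and every negative eigenvalue of $D^2h$ at each of them is simple, then*
$$\#\mathcal S_{2,\eta}(a)=\binom r2+\sum_{\nabla h(b)=0}\operatorname{ind}D^2h(b).$$

Section 5.2 shows that the interaction term in $\mathcal W$ cannot be omitted when $N=2$. I do not treat the case $\theta=1$, $\mathcal W(b)=0$ of Theorem 1(d). I also do not classify all clusters at points where $D^2V$ has a negative eigenvalue.

**Method.** We use a Lyapunov–Schmidt reduction, as in [4], and pass from (2) to (1) through the mass of a branch, as in [1, 2, 7]. The main point is a $C^2$ expansion of the reduced energy, jointly in the frequency and the centres, which is uniform as the centres approach each other. It rests on two devices. First, we truncate the ground states so that their supports are disjoint. Second, we move the peaks by a classical domain variation, so that the approximate solution does not depend on the parameters. No pointwise estimates on solutions are needed.

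## 2. A $C^2$ reduction

Fix a compact set $K\subset\Omega$ and $r_0\in(0,1]$ such that the closed $r_0$-neighbourhood of $K$ lies in $\Omega$. A **frame** is a triple $(\bar\lambda,\bar x,d)$ with $\bar x\in K^k$, $0<d\le r_0$ and $|\bar x_i-\bar x_j|\ge d$ for $i\ne j$. In a frame we write
$$\varepsilon=\bar\lambda^{-1/(2s)},\qquad \tau=1/\bar\lambda,\qquad R=d/\varepsilon,\qquad g=\max_i|\nabla V(\bar x_i)|.$$
We use parameters $t=(t_0,t')=(t_0,t_1,\dots,t_k)\in\mathbb R\times\mathbb R^{Nk}$ defined by
$$\lambda=\bar\lambda(1+t_0),\qquad x_i=\bar x_i+d\,t_i .$$
In this section constants are independent of the frame, and $o(1)$ tends to zero as $R\to\infty$, uniformly over frames. Note that $R\to\infty$ forces $\varepsilon,\tau\to0$. Define
$$\mathcal E(\lambda,x)=\sum_i\Big(\frac{a_*}{2\theta}(\lambda+V)^\theta+\frac B4(\lambda+V)^{\theta-1-\frac1s}\Delta V\Big)(x_i)-\frac{\kappa B}4\lambda^{\theta-1-\frac N{2s}}\sum_{i<j}|x_i-x_j|^{-m}.$$

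**Proposition 4.** *There is $\rho>0$ with the following property. For every frame with $R$ large there are functions $w_{\lambda,x}$ and a real $C^2$ function $\Phi(\lambda,x)$, defined for $|t|<\rho$, such that:*

*(i) With derivatives taken in $t$,*
$$\|\Phi-\mathcal E\|_{C^2}\le\bar\lambda^{\theta-1}\big(o(1)(\varepsilon^Nd^{-m}+\varepsilon^2d^2)+C\tau\varepsilon^2g^2\big).$$

*(ii) $w_{\lambda,x}$ solves (2) if and only if $\nabla_x\Phi=0$. In that case $\int w_{\lambda,x}^2=2\partial_\lambda\Phi$, the nullity of $w_{\lambda,x}$ is that of $D_x^2\Phi$, and its Morse index is $k+\operatorname{ind}D^2_x\Phi$.*

*(iii) Along any sequence of frames with $R\to\infty$, the functions $w_{\lambda,x}$ satisfy (3) with centres $x$. Conversely, let $(\bar\lambda,w)$ be a $k$-peak sequence with centres $x^*=\bar x+o(d)$. Then eventually $w=w_{\bar\lambda,x}$ for some $x=x^*+o(\varepsilon)$.*

**Proof.** Write $w(\varepsilon y)=\bar\lambda^{1/(p-1)}u(y)$. Then $S_\lambda(w)=\bar\lambda^\theta I_{t_0}(u)$, where
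$$I_{t_0}(u)=\tfrac12\|u\|^2+\tfrac{t_0}2\int u^2-\tfrac1{p+1}\int u_+^{p+1},\qquad \|u\|^2=[u,u]+\int(1+\tau V(\varepsilon y))u^2 .$$
Let $\mathcal H$ be the Hilbert space with this norm, and $\langle\cdot,\cdot\rangle$ its inner product.

### Step 1. Change of variables

Put
$$\xi_i=\bar x_i/\varepsilon,\qquad \omega_i=1+t_0+\tau V(x_i),\qquad \sigma_i=\omega_i^{-1/(2s)}.$$
Fix $\beta\in C_c^\infty(B_{1/2})$ with $\beta=1$ on $B_{1/4}$, and let $\beta_i=\beta((\cdot-\xi_i)/R)$. Define
$$\Psi_t(y)=y+\sum_i\beta_i(y)\big(Rt_i+(\sigma_i-1)(y-\xi_i)\big),\qquad q_t=1+\sum_i\beta_i\,\big(\omega_i^{1/(p-1)}-1\big),$$
$$T_tv=(q_tv)\circ\Psi_t^{-1},\qquad J_t(v)=I_{t_0}(T_tv).$$
We have $|D\Psi_t-\mathrm{Id}|\le C(\rho+\tau)$. So for small $\rho$ and large $R$, the map $\Psi_t$ is a diffeomorphism. It preserves each of the disjoint balls $B(\xi_i,R/2)$ and is the identity outside them. On $B(\xi_i,R/4)$ it is the affine map $y\mapsto x_i/\varepsilon+\sigma_i(y-\xi_i)$, and $q_t$ is constant there.

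With $j_t=\det D\Psi_t$,
$$\begin{aligned}J_t(v)={}&\frac{c_{N,s}}4\iint\frac{((q_tv)(y)-(q_tv)(z))^2}{|\Psi_t(y)-\Psi_t(z)|^m}\,j_t(y)j_t(z)\,dy\,dz\\&+\frac12\int\big(1+t_0+\tau V(\varepsilon\Psi_t)\big)q_t^2j_tv^2-\frac1{p+1}\int q_t^{p+1}j_tv_+^{p+1}.\end{aligned}\tag{4}$$
The following quantities have uniformly bounded $t$-derivatives of orders one to three:

* $q_t$, in $W^{1,\infty}$;
* $j_t$ and $V(\varepsilon\Psi_t)$, in $L^\infty$;
* the vector $(\Psi_t(y)-\Psi_t(z))/|y-z|$, whose length is at least $1/2$.

Multiplication by a $W^{1,\infty}$ function is bounded on $H^s$, and $H^s\subset L^{p+1}$. Hence $J_t(v)$ is $C^2$ in $(t,v)$, and
$$\|(\partial_t^\alpha J_t)''(v)\|\le C\qquad(|\alpha|\le2,\ v\text{ in a bounded set}). \tag{5}$$
Here and below, primes on functionals denote derivatives in $v$.

Fix a radial $\chi\in C_c^\infty(B_{1/8})$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
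$$\hat U=\chi(\cdot/R)U,\qquad Z_i=\hat U(\cdot-\xi_i),\qquad Z=\sum_iZ_i .$$
These functions do not depend on $t$. The decay of $U$ gives $\|\hat U-U\|_{H^1}\le CR^{-N/2-2s}$.

Finally, choose smooth functions $\vartheta_0,\dots,\vartheta_k$ with $\sum\vartheta_i^2=1$ and $|\nabla\vartheta_i|\le C/R$. For $i\ge1$ we require $\vartheta_i=1$ on $B(\xi_i,R/6)$ and $\operatorname{supp}\vartheta_i\subset B(\xi_i,R/4)$.

### Step 2. The error

We claim that
$$\|(\partial_t^\alpha J_t)'(Z)\|\le Ce\quad(|\alpha|\le2),\qquad e:=R^{-N/2-2s}+\tau\varepsilon(d+g). \tag{6}$$
The $Z_i$ have disjoint supports, so $J_t'(Z)=\sum J_t'(Z_i)$. Split a test function as $\phi=\vartheta_i\phi+(1-\vartheta_i)\phi$, and put
$$\phi_i=(\vartheta_i\phi)(\cdot+\xi_i),\qquad D_i(t,y)=V(x_i+\varepsilon\sigma_iy)-V(x_i).$$
By scaling,
$$J_t'(Z_i)[\vartheta_i\phi]=\omega_i^\theta\Big([\hat U,\phi_i]+\int(\hat U-\hat U^p)\phi_i\Big)+\tau\omega_i^{\theta-1}\int D_i\hat U\phi_i .$$
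The expression in parentheses is independent of $t$. By the equation for $U$, it is $O(R^{-N/2-2s})\|\phi\|$. From
$$D_i=\varepsilon\sigma_iy\cdot\int_0^1\nabla V(x_i+r\varepsilon\sigma_iy)\,dr$$
we get $|\partial_t^\alpha D_i|\le C\varepsilon|y|(d+g)$ for $|y|\le R/8$. Since $|y|U\in L^2$, this part satisfies (6).

The supports of $Z_i$ and $(1-\vartheta_i)\phi$ are at distance at least $R/24$. So only the double integral in (4) contributes to the other part. Its $t$-derivatives of order at most two are bounded by
$$C\iint_{|y-z|\ge R/24}\frac{Z_i(y)|\phi(z)|}{|y-z|^m}\le CR^{-N/2-2s}\|U\|_{L^1}\|\phi\|_{L^2}.$$
This proves (6).

### Step 3. The energy of $Z$

We claim that
$$\|J_t(Z)-\bar\lambda^{-\theta}\mathcal E\|_{C^2}=o(R^{-m}+\tau\varepsilon^2d^2). \tag{7}$$
Let $E(u)=\frac12[u,u]+\frac12\int u^2-\frac1{p+1}\int u_+^{p+1}$. Scaling gives the exact formula
$$\begin{aligned}J_t(Z)={}&\sum_i\omega_i^\theta E(\hat U)+\frac\tau2\sum_i\omega_i^{\theta-1}\int D_i\hat U^2\\&-c_{N,s}R^{-m}\sum_{i<j}(\omega_i\omega_j)^{\frac1{p-1}-\frac N{2s}}\iint\frac{\hat U(y)\hat U(z)\,dy\,dz}{\big|\frac{x_i-x_j}d+\frac{\sigma_iy-\sigma_jz}R\big|^m}.\end{aligned}$$

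*First sum.* Since $E'(U)=0$, we have $E(\hat U)=E(U)+O(R^{-N-4s})$. The Pohozaev identity for $U$ gives $E(U)=a_*/(2\theta)$.

*Second sum.* Only the part of $D_i$ that is even in $y$ contributes. With $Y=\varepsilon\sigma_iy$, this part equals
$$\tfrac12D^2V(x_i)[Y,Y]+\tfrac12\int_0^1(1-r)\,\Sigma(x_i,rY)[Y,Y]\,dr,$$
where $\Sigma(x,Y)=D^2V(x+Y)+D^2V(x-Y)-2D^2V(x)$.

Let $\varpi$ be a modulus of continuity of $D^4V$ on the $r_0$-neighbourhood of $K$. Then
$$|\Sigma|\le C|Y|^2,\qquad |\nabla\Sigma|\le C|Y|,\qquad |D^2\Sigma|\le C,\qquad |D_x^2\Sigma|\le C\varpi(|Y|).$$
Also $x_i$ is affine in $t$ with derivative $O(d)$, and $|\partial_t^\alpha Y|\le Cd|y|/R$. Therefore
$$|\partial_t^\alpha\Sigma(x_i,rY)|\le Cd^2\big(|y|/R+\varpi(2|y|/R)\big)\qquad(|\alpha|\le2,\ |y|\le R/8).$$
Dominated convergence against $|y|^2U^2$ gives, in $C^2$,
$$\int D_i\hat U^2=\tfrac12\varepsilon^2\sigma_i^2\big(B+O(R^{2-N-4s})\big)\Delta V(x_i)+o(\varepsilon^2d^2).$$
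The $O$-term contributes $O(R^{-N-4s})$, because $\varepsilon R\le1$.

*Third sum.* We have $|x_i-x_j|/d\ge1-2\rho$ and $|\sigma_iy-\sigma_jz|/R\le1/2$ on the supports. So deleting $(\sigma_iy-\sigma_jz)/R$ changes the kernel by $O((|y|+|z|)/R)$ in $C^2$. By dominated convergence, $\int\hat U|y|/R\to0$ and $\int\hat U\to\int U$. Moreover $\omega_i=1+t_0+O(\tau)$ in $C^2$.

Since $\bar\lambda\omega_i=\lambda+V(x_i)$ and $c_{N,s}(\int U)^2=\kappa B/4$, these three expansions give (7).

### Step 4. The reduction, and proof of (i)

Let
$$L(\phi,\psi)=\langle\phi,\psi\rangle-p\int Z^{p-1}\phi\psi,\qquad \mathcal Y=\Big\{\phi\in\mathcal H:\int\phi\,\partial_lZ_i=0\text{ for all }i,l\Big\}.$$
Then $\mathcal Y=\mathcal Y^-\oplus\mathcal Y^+$, where
$$\mathcal Y^-=\operatorname{span}\{Z_i\},\qquad \mathcal Y^+=\Big\{\phi\in\mathcal Y:\int Z_i^p\phi=0\text{ for all }i\Big\}.$$
On $\mathcal Y^-$ we have $L\le-c\|\cdot\|^2$, because $L(Z_i,Z_j)=-(p-1)\delta_{ij}\int U^{p+1}+o(1)$.

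Next we show that $L\ge c\|\cdot\|^2$ on $\mathcal Y^+$. The operator $L_0$ has index one and $L_0U=-(p-1)U^p$. Its form is a compact perturbation of the $H^s$ inner product. Hence it is $H^s$-coercive on the functions that are $L^2$-orthogonal to $U^p,\partial_1U,\dots,\partial_NU$. For $\phi\in\mathcal Y^+$ and $i\ge1$, the translate of $\vartheta_i\phi$ satisfies these conditions up to $o(1)\|\phi\|$. Thus
$$L(\vartheta_i\phi,\vartheta_i\phi)\ge c\|\vartheta_i\phi\|^2-o(1)\|\phi\|^2 .$$
This also holds for $i=0$, because $\vartheta_0Z=0$. We add these inequalities using the IMS localization identity and Schur's test:
$$\sum_i[\vartheta_i\phi,\vartheta_i\phi]-[\phi,\phi]=\frac{c_{N,s}}2\iint\frac{\sum_i(\vartheta_i(y)-\vartheta_i(z))^2}{|y-z|^m}\phi(y)\phi(z)=O(R^{-2s})\|\phi\|_{L^2}^2 .$$
This proves coercivity on $\mathcal Y^+$. Testing $\phi^++\phi^-$ against $\phi^+-\phi^-$ shows that $L|_{\mathcal Y}$ has a uniformly bounded inverse. Its index is $k$.

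By (4), for $|t|,\|\phi\|\le\rho$,
$$J_t''(Z+\phi)=L+O(\rho^{\min(1,p-1)}+\tau).$$
Fix $\rho$ small. Then $J_t''(Z+\phi)|_{\mathcal Y}$ is also uniformly invertible with index $k$. By (6) and the contraction principle, there is exactly one $\phi_t\in\mathcal Y$ with
$$\|\phi_t\|\le\rho,\qquad J_t'(Z+\phi_t)|_{\mathcal Y}=0 .$$
It is $C^1$ in $t$, and $\|\phi_t\|\le Ce$.

Put $v_t=Z+\phi_t$ and $\varphi(t)=J_t(v_t)$. By (5) and (6), $\|(\partial_tJ_t)'(v_t)\|\le Ce$. Differentiating the equation for $\phi_t$ then gives $\|\partial_t\phi_t\|\le Ce$. For first-order derivatives $\partial,\tilde\partial$ in $t$,
$$\partial\varphi=(\partial J_t)(v_t),\qquad \tilde\partial\partial\varphi=(\tilde\partial\partial J_t)(v_t)+(\partial J_t)'(v_t)[\tilde\partial\phi_t].$$
Expanding at $Z$ with (5) and (6), we obtain $\|\varphi-J_t(Z)\|_{C^2}\le Ce^2$.

Define $\Phi=\bar\lambda^\theta\varphi$ and $w_{\lambda,x}(\varepsilon\,\cdot)=\bar\lambda^{1/(p-1)}T_tv_t$. Since $R^{-m}=\tau\varepsilon^Nd^{-m}$, statement (i) follows from (7).

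### Step 5. Regularity

Fix $t$, and write $v=v_t$, $u=T_tv$ and $I=I_{t_0}$. There are multipliers $c_{il}$ such that
$$J_t'(v)[\psi]=\sum c_{il}\int\psi\,\partial_lZ_i\qquad(\psi\in\mathcal H).$$
So $I'(u)[\psi]=\int f\psi$ for some $f\in C_c^\infty$. We claim that $u\in H^{1+s}_{\rm loc}(\Omega/\varepsilon)$. In this step constants may depend on the frame.

Let $X\in C_c^\infty(\Omega/\varepsilon;\mathbb R^N)$, and write $\psi_r=\psi\circ(\mathrm{id}+rX)$ for small $r>0$. Changing variables as in (4),
$$I'(u_r)[\psi_r]=I'(u)[\psi]+O(r)\|\psi\|,\qquad \int f\psi=\int f\psi_r+O(r)\|\psi\| .$$
Hence $\|I'(u_r)-I'(u)\|=O(r)$. Testing with $u_r-u$ gives
$$\|u_r-u\|\le Cr+C\|u_r-u\|_{L^{p+1}} .$$
Since $p$ is subcritical, $\|\psi\|_{L^{p+1}}\le\delta\|\psi\|_{H^s}+C_\delta\|\psi\|_{H^{-1}}$ for every $\delta>0$. By duality, $\|u_r-u\|_{H^{-1}}=O(r)$. Thus $\|u_r-u\|=O(r)$, so $X\cdot\nabla u\in H^s$. This proves the claim.

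The operators $T_t$ are bounded on $H^s$, and the first-order operators $\partial_tT_t$ are bounded from $H^{1+s}$ to $H^s$. Also, $T_t$ fixes functions that vanish on the balls $B(\xi_i,R/2)$. By density, $\tilde t\mapsto T_{\tilde t}\psi$ is continuous into $\mathcal H$ for every $\psi\in\mathcal H$, and it is $C^1$ for $\psi=v$.

### Step 6. Proof of (ii)

Let $\partial_{jn}$ denote the derivative in the $n$-th component of $t_j$, and put $X_{jn}=T_t^{-1}(\partial_{jn}T_t)v\in\mathcal H$. The chain rule gives
$$\partial_{jn}\varphi=J_t'(v)[X_{jn}]=\sum_{i,l}c_{il}\int X_{jn}\,\partial_lZ_i .$$
On $B(\xi_i,R/4)$,
$$X_{jn}=\delta_{ij}\big(-R\sigma_i^{-1}\partial_nv+O(\tau)v+O(\tau)(y-\xi_i)\cdot\nabla v\big),$$
where the coefficients $O(\tau)$ do not depend on $y$. Integrate by parts, and use $\|\hat U\|_{H^2}\le C$ and $\|v-Z\|=o(1)$. We get
$$\int X_{jn}\,\partial_lZ_i=-\delta_{ij}R\sigma_i^{-1}\big(\delta_{ln}\|\partial_1U\|_{L^2}^2+o(1)\big). \tag{8}$$
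This matrix is invertible. So $\nabla_{t'}\varphi=0$ if and only if all $c_{il}$ vanish, that is, if and only if $I'(u)=0$.

Suppose now that $I'(u)=0$. The chain rule gives $\partial_{t_0}\varphi=\frac12\int u^2$, which is the mass identity. By (8), the map
$$\mathcal T(\dot t,\psi)=T_t\Big(\sum\dot t_{jn}X_{jn}+\psi\Big)$$
is an isomorphism from $\mathbb R^{Nk}\times\mathcal Y$ onto $\mathcal H$. By Step 5,
$$T_{t+r(0,\dot t)}(v+r\psi)=u+r\,\mathcal T(\dot t,\psi)+o(r).$$
Since $I'(u)=0$, the Hessian of $(t',\phi)\mapsto J_t(Z+\phi)$ is the pull-back of $I''(u)$ by $\mathcal T$. Completing the square shows that this Hessian is congruent to $D_{t'}^2\varphi\oplus J_t''(v)|_{\mathcal Y}$. The second summand is non-degenerate with index $k$. This proves (ii).

### Step 7. Proof of (iii)

The first assertion follows from $\|\phi_t\|\to0$. For the converse, let $u=\bar\lambda^{-1/(p-1)}w(\varepsilon\,\cdot)$. Testing the equation with $u$ and using (3),
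$$\tau\int V(\varepsilon y)u^2=\int u^{p+1}-[u,u]-\int u^2\to0 .$$
Take $t_0=0$ and $x_i=x_i^*+\varepsilon z_i$ with $|z_i|\le1$. Then
$$\int(T_t^{-1}u)\nabla Z_i=\omega_i^{-\frac1{p-1}}\int u\Big(\frac{x_i^*}\varepsilon+z_i+\sigma_iy\Big)\nabla\hat U(y)\,dy .$$
This depends only on $z_i$, and it converges uniformly to $\int U(y+z_i)\nabla U(y)\,dy$. The limit has a non-degenerate zero at $z_i=0$. By degree theory there are zeros $z_i=o(1)$.

For this choice, $\phi=T_t^{-1}u-Z$ lies in $\mathcal Y$, has norm $o(1)$, and satisfies $J_t'(Z+\phi)=0$. So $\phi=\phi_t$. ∎

## 3. Proof of Theorem 1

### Coordinates near $\Gamma$

Near a point $b\in\Gamma$, parametrize $\Gamma$ as a graph $\pi(z)=b+z+O(|z|^2)$ over $T_b\Gamma$. Writing $x=\pi(z)+n$ with $n\perp T_b\Gamma$ defines $C^2$ coordinates. By (H) and Taylor's formula with integral remainder,
$$V(x)=V(b)+\tfrac12A(z,n)[n,n],\qquad |\nabla V(x)|\asymp|n| . \tag{9}$$
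Here $A$ is $C^2$, and $A(0,0)$ is the restriction of $D^2V(b)$ to $(T_b\Gamma)^\perp$, which is non-degenerate. We write $\pi_i,A_i$ for these objects at $b_i$, and set $\gamma=2a_*/B$.

### The limit of the reduced energy

In the separated case put $\delta=1$ and $\zeta^*=0$. In the clustered case put $\delta=\ell$, evaluated at $\bar\lambda$. In both cases
$$\varepsilon/\delta\to0,\qquad \varepsilon^N\delta^{-m}\le\varepsilon^2\delta^2,$$
with equality in the clustered case and when $N=2$.

For each large $\bar\lambda$ use the frame $\bar x_i=\pi_i(\delta\zeta_i^*)$, $d=c_0\delta$, where $c_0>0$ is small and fixed. Then $g=0$ and $R\to\infty$. For $(t_0,\zeta,\nu)$ in a small fixed neighbourhood of $(0,\zeta^*,0)$, substitute
$$x_i=\pi_i(\delta\zeta_i)+\varepsilon\delta\nu_i,\qquad \nu_i\perp T_{b_i}\Gamma.$$
Define $G_{\bar\lambda}$ by
$$\Phi(\lambda,x)=\Phi_0(\lambda)+\frac B4\bar\lambda^{\theta-1}\varepsilon^2\delta^2\,G_{\bar\lambda}(t_0,\zeta,\nu),$$
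where
$$\Phi_0(\lambda)=\sum_i\Big(\frac{a_*}{2\theta}(\lambda+V(b_i))^\theta+\frac B4(\lambda+V(b_i))^{\theta-1-\frac1s}h(b_i)\Big).$$

Put $\Lambda=1+t_0$. We claim that $G_{\bar\lambda}$ converges in $C^2$ to
$$G_\infty=\frac\gamma2\Lambda^{\theta-1}\sum_iA_i^\infty[\nu_i,\nu_i]+\Lambda^{\theta-1-\frac1s}H(\zeta)-\kappa\Lambda^{\theta-1-\frac N{2s}}\Pi(\zeta), \tag{10}$$
with the following data.

* *Separated case:* $A_i^\infty=A_i(\zeta_i,0)$ and $H=\sum_i\big(h(\pi_i(\zeta_i))-h(b_i)\big)$. If $N=2$, then $\Pi=\sum_{i<j}|\pi_i(\zeta_i)-\pi_j(\zeta_j)|^{-m}$. If $N\ge3$, then $\Pi=0$.
* *Clustered case:* $A_i^\infty=A_i(0,0)$, $H=\frac12\sum_iD^2h(b_i)[\zeta_i,\zeta_i]$, and $\Pi=\sum_{i<j,\,b_i=b_j}|\zeta_i-\zeta_j|^{-m}$.

The map $(\zeta,\nu)\mapsto t'$ is bounded in $C^2$. So by Proposition 4(i) we may replace $\Phi$ by $\mathcal E$.

By (9), $V(x_i)-V(b_i)=\frac12\varepsilon^2\delta^2A_i(\delta\zeta_i,\varepsilon\delta\nu_i)[\nu_i,\nu_i]$. This gives the first term of (10).

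The second term comes from $\delta^{-2}(\Delta V(x_i)-h(b_i))$. This converges in $C^2$ because $\Delta V$ is $C^2$. In the clustered case we also use $\nabla h(b_i)=0$ and $\varepsilon/\delta\to0$.

The third term comes from $\varepsilon^{N-2}\delta^{-2}|x_i-x_j|^{-m}$. In the clustered case this equals $|(x_i-x_j)/\delta|^{-m}$, and $(x_i-b_i)/\delta\to\zeta_i$ in $C^2$. This proves the claim.

### Existence and (b)

The point $(\zeta^*,0)$ is a non-degenerate critical point of $G_\infty(0,\cdot)$, with index $\operatorname{ind}\mathcal P+\sum_i\operatorname{ind}D^2V(b_i)$. By the implicit function theorem it has a fixed neighbourhood $\mathcal N$ with the following property. For small $|t_0|$ and large $\bar\lambda$, the function $G_{\bar\lambda}(t_0,\cdot)$ has exactly one critical point in $\mathcal N$, and that point is non-degenerate with the same index.

As a function of $t_0$, this critical point converges in $C^1$ to that of $G_\infty(t_0,\cdot)$. The critical value $c_{\bar\lambda}(t_0)$ satisfies $c_{\bar\lambda}'=\partial_{t_0}G_{\bar\lambda}$. Hence $c_{\bar\lambda}$ converges in $C^2$ to the critical value $c_\infty$ of $G_\infty$.

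Let $w_{\bar\lambda}$ be the solution given by the critical point at $t_0=0$. By Proposition 4(ii) and (iii), this family has pattern $\mathcal P$ and satisfies (b).

### Proof of (a)

Given a sequence $(\lambda,w)$ with pattern $\mathcal P$, use the above frame with $\bar\lambda=\lambda$. By Proposition 4, eventually $w=w_{\lambda,x}$ with $x=\bar x+o(\delta)$ and $\nabla_x\Phi=0$. Part (i) of that proposition gives
$$|\nabla V(x_i)|\le C(\varepsilon^2+\varepsilon^N\delta^{-m-1})\le C\varepsilon^2 . \tag{11}$$
By (9), $\nu_i=O(\varepsilon/\delta)\to0$. Also $\zeta\to\zeta^*$. So eventually $(\zeta,\nu)\in\mathcal N$, and hence $w=w_\lambda$.

### Proof of (c)

For each large $\bar\lambda$ there is a neighbourhood of $t_0=0$ on which the solution constructed in the frame of $\bar\lambda$ equals $w_{\bar\lambda(1+t_0)}$. Otherwise we could choose $\bar\lambda\to\infty$ and $t_0\to0$ and contradict (a).

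So for $\lambda$ near $\bar\lambda$, Proposition 4(ii) gives
$$M(\lambda)=2\frac{d}{d\lambda}\Big(\Phi_0(\lambda)+\frac B4\bar\lambda^{\theta-1-\frac1s}\delta^2c_{\bar\lambda}(\lambda/\bar\lambda-1)\Big). \tag{12}$$
Thus $M$ is $C^1$. We evaluate (12) and its derivative at $\lambda=\bar\lambda$.

If $\theta\ne1$, the terms $\frac{a_*}{2\theta}(\lambda+V(b_i))^\theta$ dominate both expressions, and the stated formulas follow.

If $\theta=1$, then
$$2\Phi_0'(\lambda)=ka_*-\frac B{2s}\sum_i(\lambda+V(b_i))^{-1-\frac1s}h(b_i).$$
For $N\ge3$ we have $\delta^2c_{\bar\lambda}\to0$ in $C^2$, because either $\delta\to0$ or $c_\infty\equiv0$. For $N=2$ the last two powers of $\Lambda$ in (10) agree, so
$$c_\infty=-\kappa\Lambda^{-1/s}\sum_{i<j}|b_i-b_j|^{-m}.$$
In both cases (c) follows.

### Proof of (d)

Increase $\lambda_0$ if necessary. By (c), the map $\lambda\mapsto M(\lambda)^{(p-1)/2}$ is then a monotone bijection from $(\lambda_0,\infty)$ onto a one-sided neighbourhood $\mathcal A$ of $a_0$, on the stated side. Let $a\mapsto\lambda_a$ be its inverse, and set
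$$\mu_a=-\lambda_a,\qquad u_a=a^{-1/(p-1)}w_{\lambda_a}.$$
These solve (1). By (a), any sequence of solutions of (1) with pattern $\mathcal P$ eventually has $w=w_\lambda$. The constraint then forces $a\in\mathcal A$ and $\lambda=\lambda_a$. ∎

## 4. Proof of Theorem 2

**(a)** In the separated case, the proofs of (10) and (11) did not use that $b$ is critical. So the sequence yields critical points of $G_\lambda(0,\cdot)$ that converge to $(0,0)$. Hence $(0,0)$ is critical for $G_\infty(0,\cdot)$, which means $\nabla\mathcal W(b)=0$.

Part (b) needs two lemmas.

**Lemma 5 (balance of forces).** *Consider a $k$-peak sequence with centres in $K$. Let $d\le\min(r_0,\min_{i\ne j}|x_i-x_j|)$ satisfy $d/\varepsilon\to\infty$. Put $\tau=1/\lambda$, $f=\varepsilon^Nd^{-m-1}$ and*
$$F=\gamma(1+\tau V)^{\theta-1}\nabla V+\varepsilon^2\nabla\big((1+\tau V)^{\theta-1-\frac1s}\Delta V\big).$$
*After moving the centres by $o(\varepsilon)$, we have $|\nabla V(x_i)|\le C(\varepsilon^2+f)$ and*
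$$F(x_i)+m\kappa\varepsilon^N\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|^{m+2}}=o(f+\varepsilon^2d). \tag{13}$$

*Proof.* Apply Proposition 4 in the frame given by $\lambda$, the original centres and $d$. The left side of (13) is $\frac4B\lambda^{1-\theta}\nabla_{x_i}\mathcal E$, and $\nabla_x\Phi=0$ at the new centres.

Let $g'=\max|\nabla V(x_i)|$ at the new centres. Then $g'$ is bounded and $g\le g'+C\varepsilon$. By Proposition 4(i), the left side of (13) is
$$o(f+\varepsilon^2d)+O(\tau\varepsilon^2g^2/d)=o(f+\varepsilon^2d)+O(\tau\varepsilon g').$$
This first gives $g'\le C(\varepsilon^2+f)$. It then gives (13), because $\varepsilon\le d$. ∎

**Lemma 6.** *If $b\in\Gamma$ and $D^2V(b)\ge0$, then for $x,x'$ near $b$,*
$$(\nabla V(x)-\nabla V(x'))\cdot(x-x')\ge-C\big(|\nabla V(x)|+|\nabla V(x')|\big)|x-x'|^2 .$$

*Proof.* Write $x=\pi(z)+n$ and $x'=\pi(z')+n'$, so that $|z-z'|+|n-n'|\le C|x-x'|$. We have
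$$\nabla V(x)=Q(x)n,\qquad Q(x)=\int_0^1D^2V(\pi(z)+rn)\,dr .$$
The matrix $Q$ is symmetric and Lipschitz in $x$. For $x$ near $b$ it is positive definite on $(T_b\Gamma)^\perp$. Since $D^2V(\pi(z))D\pi(z)=0$,
$$Q(x)(\pi(z)-\pi(z'))=O(|n||x-x'|+|x-x'|^2).$$
Therefore
$$\begin{aligned}(\nabla V(x)-\nabla V(x'))\cdot(x-x')&=(n-n')\cdot Q(x)(x-x')+O(|n'||x-x'|^2)\\&=Q(x)[n-n',n-n']+O\big((|n|+|n'|)|x-x'|^2\big).\end{aligned}$$
The first term is non-negative, and (9) finishes the proof. ∎

**(b)** We first bound the distances from below. Let $d=\min_{i\ne j}|x_i-x_j|$, so $d\to0$. Starting from any subsequence, pass to a further one and relabel so that two conditions hold:

* $d=|x_1-x_2|$;
* each ratio $|x_i-x_1|/d$ is either bounded or tends to infinity.

Let $\mathcal I$ be the set of indices for which this ratio is bounded. Apply Lemma 5. For $i\in\mathcal I$, the terms of (13) with $j\notin\mathcal I$ are $o(f)$.

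Let $x_c$ be the barycentre of the points $x_i$, $i\in\mathcal I$. Multiply (13) by $x_i-x_c$ and sum over $\mathcal I$. With sums over pairs in $\mathcal I$, we get
$$\frac1{|\mathcal I|}\sum_{i<j}(F(x_i)-F(x_j))\cdot(x_i-x_j)+m\kappa\varepsilon^N\sum_{i<j}|x_i-x_j|^{-m}=o(fd+\varepsilon^2d^2).$$
The factor $(1+\tau V)^{\theta-1}$ is positive, bounded and uniformly Lipschitz. The second part of $F$ has Lipschitz constant $O(\varepsilon^2)$. So by Lemmas 5 and 6, the first term is at least $-C(\varepsilon^2+f)d^2$. The second term is at least $(m\kappa-o(1))fd$.

Since $d\to0$, we conclude that $f\le C\varepsilon^2d$, that is,
$$d^{\,m+2}\ge c\,\varepsilon^{N-2}.$$
For $N=2$ this contradicts $d\to0$. So $N\ge3$. As the initial subsequence was arbitrary, $d\ge c\ell$ along the whole sequence.

Now apply Lemma 5 again, with $d$ a small fixed multiple of $\ell$. Then $f\asymp\varepsilon^2\ell$. Writing $x_i=\pi_i(z_i)+n_i$, we get $n_i=O(\varepsilon^2)$. By (9),
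$$D\pi_i(z_i)^T\nabla V(x_i)=O(|n_i|^2)=O(\varepsilon^4).$$
Multiplying (13) by $\varepsilon^{-2}D\pi_i(z_i)^T$ therefore gives
$$(1+o(1))\nabla(h\circ\pi_i)(z_i)+m\kappa\,\ell^{m+2}D\pi_i(z_i)^T\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|^{m+2}}=o(\ell). \tag{14}$$
The second term is $O(\ell)$, so $\nabla h(b_i)=0$.

If these critical points are non-degenerate, (14) gives $z_i=O(\ell)$. Along a subsequence $z_i/\ell\to\zeta_i^*$, and then $x_i=b_i+\ell\zeta_i^*+o(\ell)$. The lower bound on the distances shows that $\zeta_i^*\ne\zeta_j^*$ when $i\ne j$ and $b_i=b_j$. Dividing (14) by $\ell$ and passing to the limit gives $\nabla\mathcal G_b(\zeta^*)=0$. ∎

## 5. Counting, and the planar case

### 5.1 Proof of Theorem 3

Since $\Gamma$ is compact, its components have positive codimension. Hence $h=\operatorname{tr}D^2V>0$ on $\Gamma$, and so $\mathcal W>0$.

Suppose for the moment that there are finitely many patterns and that all are non-degenerate. For small $\eta$ and any $a$, every element of $\mathcal S_{k,\eta}(a)$ lies on one of the branches of Theorem 1. Otherwise, letting $\eta\to0$ would give a $k$-peak sequence contradicting Theorem 2 and Theorem 1(a).

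By (3), the centres of a $k$-peak sequence are determined up to permutations and $o(\varepsilon)$. So for large $\lambda$, two patterns give the same solution exactly when they differ by a permutation. By Theorem 1(c) and (d), each branch contributes exactly one solution for $a$ as in the statement. It remains to list the patterns up to permutation and to check that they are non-degenerate.

**(a)** The function $\mathcal G_b$ is a sum of independent terms, one for each occupied critical point of $h$. Consider a point carrying $n$ peaks, with term
$$\mathcal G=\tfrac12h''\sum_{i=1}^n\zeta_i^2-\kappa\sum_{i<j}|\zeta_i-\zeta_j|^{-m},\qquad \zeta\in\mathbb R^n .$$

If $h''>0$ and $n\ge2$, then $\zeta\cdot\nabla\mathcal G>0$, so there is no critical point. Thus a minimum of $h$ carries at most one peak, and it contributes index $0$.

If $h''<0$, then $-\mathcal G$ has positive definite Hessian on the convex set $\{\zeta_1<\dots<\zeta_n\}$. It tends to $+\infty$ at the boundary and at infinity. So $\mathcal G$ has exactly one critical point there, which is non-degenerate with index $n$.

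A pattern is therefore a choice of $0$ or $1$ peak at each of the $r$ minima, and of any number of peaks at each of the $r$ maxima, with $k$ peaks in total. The generating function is $(1+X)^r(1-X)^{-r}$. The index formula follows from Theorem 1(b).

**(b)** There are $\binom r2$ separated patterns, all non-degenerate. For a cluster at a critical point $b$, put $Q=D^2h(b)$ and $\zeta_{1,2}=y\pm z$. Then
$$\mathcal G=Q[y,y]+Q[z,z]-\kappa|2z|^{-m}.$$
Its critical points are given by
$$y=0,\qquad Qz=-\alpha z,\qquad \alpha=2m\kappa|2z|^{-m-2}>0 .$$
At such a point the Hessian in $y$ is $2Q$, and the Hessian in $z$ is
$$2(Q+\alpha)-2\alpha(m+2)\frac{z\otimes z}{|z|^2}.$$
This is invertible when the eigenvalue $-\alpha$ is simple. The two solutions $\pm z$ differ by a permutation. So each negative eigenvalue of $Q$ gives exactly one pattern, and it is non-degenerate. ∎

### 5.2 The interaction term is needed when $N=2$

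Let $\Gamma=\Gamma_1\cup\Gamma_2$ consist of two disjoint circles in $\mathbb R^2$. Given any smooth $h>0$ on $\Gamma$, extend it to be constant along normals. Take $V\ge0$ locally bounded with $V=\frac12h\operatorname{dist}(\cdot,\Gamma)^2$ near $\Gamma$. Then (H) and hypothesis (V) of [1] hold, and $\Delta V|_\Gamma=h$.

Pick $b_i\in\Gamma_i$ such that $b_1-b_2$ is not normal to $\Gamma_1$ at $b_1$. Prescribe $h'(b_1)$ and $h'(b_2)$ so that $\nabla\mathcal W(b)=0$. This forces $h'(b_1)\ne0$. Take $h''(b_1)$ and $h''(b_2)$ large, so that $b$ is non-degenerate. The positive values $h(b_i)$ are still free, so $\mathcal W(b)$ can be given either sign.

Theorem 1 and (11) now give normalized two-peak solutions with $x_i\to b_i$ and $\operatorname{dist}(x_i,\Gamma)=O(\varepsilon^2)$, although $b_1$ is not a critical point of $\Delta V|_\Gamma$. Thus the necessary condition of [1, Theorem 1.3] fails for $N=2$. It holds for $N\ge3$ by Theorem 2(a).

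In the mass-critical case, choosing $\mathcal W(b)<0$ gives solutions with $a>a_0$ whose peaks lie on wells. By Theorem 1(c), this cannot happen for non-degenerate patterns when $N\ge3$.
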